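\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tmin}{\tau_{\min}}
\newcommand{\Ptop}{P_{\rm top}}
\newcommand{\intd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states by orbit closure]{Equilibrium states for finite horizon
Sinai billiards by orbit closure}
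\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carrand's theorem on finite horizon Sinai billiards: when the
singularities are negligible, the metric pressure is upper semi-continuous, equilibrium
states exist and the variational principle holds, and this condition is generic in the
$C^{3+\alpha}$ topology. The same argument yields measures of maximal entropy (MME) for
the map and for the flow on every finite horizon table, and shows that the tail entropy
always vanishes. One clause of the original statement, that the set of invariant
measures is compact for every finite horizon table, is false. We give a counterexample,
and we prove compactness when the singularities are negligible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equilibrium states and compactness}
Let $T$ be a Borel map of a compact metric space $M$, and let $\cM(M,T)$ be the set of
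its invariant probability measures, with the weak-$^*$ topology. An \emph{equilibrium
state} for a bounded potential $g$ is a measure maximizing
\[
P_\mu(T,g)=h_\mu(T)+\int g\intd\mu ,
\]
and an MME is an equilibrium state for $g\equiv0$. For a subshift and a continuous
potential, existence is immediate: $\cM(M,T)$ is compact, and the entropy is an infimum
of continuous functions. When $T$ is discontinuous, one may take the closure of its
orbits in a sequence space and maximize there. It then remains to understand the
invariant measures that the closure has added. Buzzi~\cite{Bu} did this for piecewise
affine surface homeomorphisms, by counting the cylinders adjacent to a single point.

\subsection{Earlier work on Sinai billiards}
The collision map of a Sinai billiard is discontinuous because of grazing collisions.
Under a condition of sparse recurrence to the singularities, a unique MME was constructed
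with transfer operators by Baladi and Demers~\cite{BD} for the map, and by Baladi,
Carrand and Demers~\cite{BCD} for the flow. Carrand~\cite{Ca} approached existence through
semi-continuity of the pressure. He introduced the condition of negligible singularities
and showed that it is generic in the $C^{3+\alpha}$ topology. Finamore and
Leguil~\cite{FL} proved genericity in the $C^r$ topologies, $r\geqslant3$ an integer.
Climenhaga and Day~\cite{CD} proved that the map has a unique MME on every finite horizon
table. They work on the closure of the set of itineraries, and show that its ergodic
measures of positive entropy come from the billiard.

We use an orbit closure which records the collision and the value of the potential
together with the itinerary. The upper semi-continuity is then automatic, and the added
measures are located by an elementary lemma on two nearby rays. This replaces the
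conditional pressure estimates of~\cite{Ca}. A dimension count replaces the analysis of
perturbed flows used there for genericity. We need no stable manifolds, no growth lemmas,
and no description of the singularity curves.

Section~\ref{sec:geom} contains the geometry. Sections~\ref{sec:NS} and~\ref{sec:generic}
deal with negligible singularities, and Sections~\ref{sec:general} and~\ref{sec:tail}
with arbitrary finite horizon tables. The counterexample is in Appendix~\ref{sec:example}.
Uniqueness and the distribution of periodic orbits are not discussed.

\subsection{Statement of the results}
The table $Q$ is the complement in $\bT^2$ of finitely many disjoint closed convex
scatterers, whose boundaries are $C^3$ with positive curvature. Let $n(q)$ be the unit
normal pointing out of the scatterer at $q\in\partial Q$. The collision space $M$
consists of the pairs $(q,v)$, where $v$ is a unit vector making an angle
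$\varphi\in[-\pi/2,\pi/2]$ with $n(q)$. As in~\cite{BD,Ca}, the map $T:M\to M$ sends a
collision to the next one, \emph{grazing or not}. We write $\tau\geqslant\tmin>0$ for the
flight time, $\Phi^t$ for the billiard flow, and
\[
\cS_0=\{|\varphi|=\pi/2\},\qquad \cS=\bigcup_{n\in\bZ}T^n\cS_0 .
\]
All tables have \emph{finite horizon}: no trajectory has only grazing collisions, so
that every line in the plane enters the interior of a lifted scatterer. The singularities
are \emph{negligible} if $\mu(\cS)=0$ for all $\mu\in\cM(M,T)$.

We call a potential $g$ \emph{admissible} if it is bounded, Borel, and continuous at each
point of $M\smallsetminus\cS$. This includes $\tau$ and all the piecewise continuous
potentials of~\cite{Ca}. Let $\cP$ be the finite partition of $M$ into maximal connected
sets on which $T$ and $T^{-1}$ are continuous~\cite[\S2.1]{BD}. With
$\cP_0^{n-1}=\bigvee_{i=0}^{n-1}T^{-i}\cP$ and $S_ng=\sum_{i=0}^{n-1}g\circ T^i$, the
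topological pressure is\footnote{The sum in~\cite{Ca} runs over $\cP_0^n$, which changes
$Z_n$ by a factor at most $\#\cP$.}
\[
\Ptop(T,g)=\lim_{n\to\infty}\frac1n\log Z_n,\qquad
Z_n=\sum_{A\in\cP_0^{n-1}}\sup_A e^{S_ng}.
\]

\begin{theorem}\label{thm:main}
If the singularities are negligible, then $\cM(M,T)$ is compact and, for each admissible
$g$, the map $\mu\mapsto P_\mu(T,g)$ is upper semi-continuous with maximum
$\Ptop(T,g)$. In particular, $T$ and $\Phi^t$ have MME.

The tables with negligible singularities form a dense $G_\delta$ subset of the finite
horizon tables, in the $C^{3+\alpha}$ topology.
\end{theorem}

The first part is proved in Section~\ref{sec:NS}, and the second is
Proposition~\ref{prop:generic}. This is \cite[Theorem~1.1]{Ca}, with one exception:
compactness is asserted there for all finite horizon tables. That assertion does not hold.

\begin{proposition}\label{prop:example}
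There is a finite horizon table for which $\cM(M,T)$ is not compact.
\end{proposition}

Our second theorem makes no assumption on the singularities. Let $s_0(n,\varphi_0)$ be
the largest proportion of collisions with $|\varphi|>\varphi_0$ among $n$ consecutive
ones, where $\varphi_0<\pi/2$. Let $\mu_\cS$ denote $\mu$ conditioned on $\cS$. The tail
entropy $h^*(T)$ is defined in Section~\ref{sec:tail}.

\begin{theorem}\label{thm:general}
For every finite horizon table and every admissible $g$:

\noindent i) The singularities are negligible if and only if $\inf s_0(n,\varphi_0)=0$.

\noindent ii) For every $\mu\in\cM(M,T)$, with $\nu$ ranging over $\cM(M,T)$,
\[
\limsup_{\nu\to\mu}P_\nu(T,g)\leqslant P_\mu(T,g)
+\mu(\cS)\bigl(\min\{\Ptop(T,g),\sup g\}-P_{\mu_\cS}(T,g)\bigr).
\]
In particular, $\mu\mapsto h_\mu(T)$ is upper semi-continuous.

\noindent iii) If $\Ptop(T,g)>\sup g$, then $g$ has an equilibrium state, of pressure
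$\Ptop(T,g)$. In particular, $T$ and $\Phi^t$ have MME.

\noindent iv) Every weak-$^*$ limit of invariant measures is a convex combination of an
invariant measure and of an atomic measure carried by grazing periodic orbits.

\noindent v) $h^*(T)=0$.
\end{theorem}

Items i)--iv) are proved in Section~\ref{sec:general} and item v) in
Section~\ref{sec:tail}. They contain Theorem~1.2 and Corollary~1.3~i)--ii) of~\cite{Ca},
where v) is replaced by a bound proportional to $s_0$. Item iv) is what remains of
compactness in general.

\begin{remark}
The orbit closure is modelled on the common extension in~\cite{Bu}, and its use for
billiards is close to~\cite{CD}. In particular, Proposition~\ref{prop:zero} is a version
of the result of Climenhaga and Day quoted above. Lemma~\ref{lem:complexity} is a form of
Bunimovich's linear complexity bound~\cite{BSC}. The dimension count follows the
transversality method of Petkov and Stoyanov~\cite{PS}. The lemmas of
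Section~\ref{sec:geom} are forms of familiar facts (see \cite{CM,BD}), and we prove them
all. Besides the finiteness of $\cP$, we take three facts on billiards for
granted~\cite{CM}: the flow is a continuous suspension of $T$, the smooth invariant
measure has positive entropy, and a non-grazing collision has the linearization
\eqref{eq:matrix}.
\end{remark}

\section{Comparing two trajectories}\label{sec:geom}

In this section we show that $\cP$ separates orbits and that only countably many orbits
graze twice. We lift the scatterers to the plane. By compactness, there is $L$ such that
every segment of length $L$ meets the interior of a scatterer. Hence $\tau\leqslant L$,
and there is $N_0$ such that any $N_0$ consecutive collisions include a non-grazing one.

\subsection{Itineraries}
A \emph{path} is a sequence of points $q_i\in\partial C_i$, $i\in\bZ$, on scatterers
$C_i\neq C_{i+1}$, such that the segments $[q_i,q_{i+1}]$ avoid the interiors of all
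scatterers and their unit directions $v_i$ satisfy
\[
v_i-v_{i-1}=\lambda_i\,n(q_i),\qquad\lambda_i\geqslant0 .
\]
Thus a path is a trajectory in which some grazing collisions may be left unlisted. Its
sides have lengths in $[\tmin,L]$, and a limit of paths is a path.

\begin{lemma}\label{lem:expansive}
Two paths with the same sequence of scatterers coincide.
\end{lemma}

\begin{proof}
We use a finite difference version of the usual quadratic form
$\langle\delta q,\delta v\rangle$. With primes denoting the second path, put
\[
a_i^-=\langle q_i-q_i',v_{i-1}-v_{i-1}'\rangle,\qquad
a_i^+=\langle q_i-q_i',v_i-v_i'\rangle .
\]
If $\tau_i,\tau_i'$ are the lengths of the sides, then
\begin{align*}
a_{i+1}^--a_i^+&=\tfrac12(\tau_i+\tau_i')\,|v_i-v_i'|^2\geqslant\tmin|v_i-v_i'|^2,\\
a_i^+-a_i^-&=\lambda_i\langle q_i-q_i',n(q_i)\rangle
+\lambda_i'\langle q_i'-q_i,n(q_i')\rangle\geqslant0,
\end{align*}
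the latter by convexity of $C_i$. The sequence $\dots,a_i^-,a_i^+,a_{i+1}^-,\dots$ is
therefore non-decreasing. It is bounded, so $v_i-v_i'\to0$ as $i\to\pm\infty$. It then
tends to $0$ at both ends, and so vanishes. Hence $v_i=v_i'$ for all $i$. By finite
horizon some $\lambda_i$ is positive, and for this $i$ strict convexity gives $q_i=q_i'$.
\end{proof}

The \emph{label} $b(x)$ of $x\in M$ is the pair of scatterers joined by the flight from
$x$ to $Tx$, up to translation by $\bZ^2$.

\begin{lemma}\label{lem:label}
There is $\ve_0>0$ such that $b(x)=b(y)$ whenever $d(x,y)<\ve_0$ and $d(Tx,Ty)<\ve_0$.
\end{lemma}

\begin{proof}
Otherwise we obtain, in the limit, two flights along the same ray which avoid the
interiors of the scatterers and end at distinct lifts of the same point of $\bT^2$. The
translates of the segment between these lifts form a line that contradicts finite horizon.
\end{proof}

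So $b$ is constant on every connected set on which $T$ is continuous. Conversely, $T$ is
continuous on each level set of $b$, since the entry point into a fixed scatterer depends
continuously on the ray. With time reversal, this gives:
\begin{equation}\label{eq:atoms}
\text{the atoms of $\cP$ are the connected components of the level sets of
$(b,\,b\circ T^{-1})$.}
\end{equation}
By Lemma~\ref{lem:expansive}, distinct points have distinct $\cP$-itineraries, so $\cP$
is a generator. Also, each point of $M\smallsetminus\cS$ is interior to its atom, because
its two adjacent flights have no tangency.

\subsection{Diverging rays}\label{sec:rays}
Fix $x\in M$. Let $q_i$ be all its collision points, with $q_0$ the base point of $x$,
and let $v_i$ be the outgoing directions. Let $\Pi_i$ be the perpendicular bisector of
$[q_i,q_{i+1}]$. A nearby trajectory crosses $\Pi_i$ with some signed distance $\delta$
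from this segment and some slope $\beta$, both measured in the direct orthonormal frame
$(v_i,v_i^\perp)$. Write $z_i=(\delta,\beta)$. Since the flow is continuous,
$z_{i-1}\mapsto z_i$ is a local homeomorphism fixing $0$. Between $\Pi_{i-1}$ and $\Pi_i$
the trajectory can only meet the scatterer of $q_i$, and at most once. The
\emph{diverging quadrants} are
\[
V_+=\{\delta\geqslant0,\ \beta\geqslant0\}\smallsetminus\{0\},\qquad V_-=-V_+ .
\]

\begin{lemma}\label{lem:rays}
For each $i$ and each diverging quadrant $V$, all sufficiently small $z_{i-1}\in V$ are
sent to one and the same diverging quadrant. The corresponding trajectories either all
miss the scatterer of $q_i$, or all hit it transversally.
\end{lemma}

\begin{proof}
Let $t,t'>0$ be the distances from $q_i$ to $\Pi_{i-1}$ and $\Pi_i$. If the collision at
$q_i$ is not grazing, all nearby trajectories hit transversally, and the derivative of
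$z_{i-1}\mapsto z_i$ at $0$ is
\begin{equation}\label{eq:matrix}
-\begin{pmatrix}1&t'\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\2\kappa/\cos\varphi&1\end{pmatrix}
\begin{pmatrix}1&t\\0&1\end{pmatrix},
\end{equation}
where $\kappa>0$ is the curvature. All four entries of this product are negative, so
small vectors of $V$ go to $-V$.

If the collision is grazing, take $q_i=(0,0)$ and $v_i=(1,0)$. Up to a mirror symmetry,
the scatterer lies below the horizontal axis. A ray from $V_+$ stays above the axis after
$\Pi_{i-1}$, so it misses the scatterer and arrives in $V_+$. A ray from $V_-$ is aimed
at the point $(0,\delta+\beta t)$, which is interior to the scatterer. It therefore hits
transversally, at a point with small negative abscissa. The tangent line there has
positive slope and, by convexity, passes above the origin. The reflected ray is nearly
horizontal and runs above this line, so it also arrives in $V_+$.
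\end{proof}

\begin{corollary}\label{cor:finite}
For each $n\geqslant1$, the set $\cS_0\cap T^{-n}\cS_0$ is finite.
\end{corollary}

\begin{proof}
Let $x\in\cS_0$, and let $y\in\cS_0\smallsetminus\{x\}$ be close to $x$. The tangent lines
carrying $x$ and $y$ cross near $q_0$, hence before $\Pi_0$, so $z_0(y)$ lies in a
diverging quadrant. If $y$ is close enough, it makes at least $n$ collisions between
$\Pi_0$ and $\Pi_{nN_0}$, and by Lemma~\ref{lem:rays} none is grazing. So
$\cS_0\cap T^{-n}\cS_0$ has no accumulation point in the compact set $\cS_0$.
\end{proof}

\section{The orbit closure and negligible singularities}\label{sec:NS}

In this section we prove the first part of Theorem~\ref{thm:main}. The construction and
the two propositions hold for any finite horizon table. Fix an admissible $g$. Let
$\cP(x)$ be the atom containing $x$, and define
\[
\iota:M\to\bigl(M\times\cP\times[\inf g,\sup g]\bigr)^{\bZ},\qquad
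\iota(x)=\bigl(T^nx,\ \cP(T^nx),\ g(T^nx)\bigr)_{n\in\bZ}.
\]
The closure $X$ of $\iota(M)$ is compact, and the shift $\sigma$ is a homeomorphism of
$X$ with $\sigma\iota=\iota T$. The three coordinates at time $0$ give a continuous map
$\pi:X\to M$, a partition $\cA$ of $X$ into clopen sets, and a continuous function
$G:X\to\bR$.

Since a limit of paths is a path, every $\xi\in X$ satisfies
\begin{equation}\label{eq:skip}
\pi\sigma\xi=T^k\pi\xi\quad\text{for some $k\geqslant1$ such that }
T\pi\xi,\dots,T^{k-1}\pi\xi\in\cS_0 .
\end{equation}
Thus $X_\cS=\pi^{-1}\cS$ is $\sigma$-invariant. Moreover $\iota$ is continuous at each
point of $M\smallsetminus\cS$, so
\begin{equation}\label{eq:regular}
\xi=\iota(\pi\xi)\qquad\text{for all }\xi\notin X_\cS .
\end{equation}
On the compact set $\cM(X,\sigma)$, consider
\[
F(m)=h_m(\sigma,\cA)+\int G\intd m .
\]

\begin{proposition}\label{prop:F}
The function $F$ is affine and upper semi-continuous, and $\max F=\Ptop(T,g)$. For every
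$\mu\in\cM(M,T)$ we have $F(\iota_*\mu)=P_\mu(T,g)$.
\end{proposition}

\begin{proof}
The entropy of a fixed finite partition is affine. Here it is the infimum of the
functions $m\mapsto\frac1nH_m(\cA_0^{n-1})$, which are continuous because the atoms are
clopen. The last assertion holds because $\cP$ is a generator.

The value of the maximum comes from Misiurewicz's argument. As $\iota(M)$ is dense,
$Z_n=\sum_{A\in\cA_0^{n-1}}\max_Ae^{S_nG}$. By Jensen's inequality, every probability
$\nu$ on $X$ satisfies
\[
H_\nu(\cA_0^{n-1})+\int S_nG\intd\nu\leqslant\log Z_n ,
\]
so $F\leqslant\Ptop(T,g)$. Equality holds for the measure $\nu_n$ which puts a mass
proportional to $e^{S_nG}$ at one maximum point of $S_nG$ in each atom. Let
$m_n=\frac1n\sum_{i<n}\sigma^i_*\nu_n$. Cutting $[0,n)$ into blocks of length $p$ in the
$p$ possible ways, and using concavity (as in \cite[Theorems~8.6 and~9.10]{W}), we get
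\[
\frac1n\log Z_n\leqslant\frac1pH_{m_n}(\cA_0^{p-1})+\int G\intd m_n+\frac{2p}{n}\log\#\cP .
\]
Any accumulation point $m$ of $(m_n)$ is $\sigma$-invariant. Letting $n\to\infty$ along
the subsequence, and then $p\to\infty$, gives $F(m)\geqslant\Ptop(T,g)$.
\end{proof}

\begin{proposition}\label{prop:atomic}
If $m\in\cM(X,\sigma)$ and $m(X_\cS)=1$, then $\pi_*m$ is carried by countably many
grazing periodic orbits of $T$.
\end{proposition}

\begin{proof}
Let $Y=\{\xi:T\pi\xi\in\cS_0\}$. By \eqref{eq:skip}, every $\sigma$-orbit in $X_\cS$
meets $Y$: take the last listed collision preceding a grazing one. By Poincar\'e
recurrence, almost every $\xi\in Y$ returns to $Y$, and then
$T\pi\xi\in\cS_0\cap T^{-n}\cS_0$ for some $n\geqslant1$. By Corollary~\ref{cor:finite},
$\pi_*m$ is carried by a countable subset of $\cS$. If $z$ is an atom of $\pi_*m$, some
point of $\pi^{-1}(z)$ returns to $\pi^{-1}(z)$, so $z$ is $T$-periodic by \eqref{eq:skip}.
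\end{proof}

\begin{corollary}\label{cor:NS}
The following are equivalent: (a) the singularities are negligible; (b) $T$ has no
grazing periodic orbit; (c) $m(X_\cS)=0$ for every $m\in\cM(X,\sigma)$.
\end{corollary}

\begin{proof}
A periodic orbit carries an invariant measure, so (a) implies (b).
Proposition~\ref{prop:atomic}, applied to $m$ conditioned on $X_\cS$, shows that (b)
implies (c). Taking $m=\iota_*\mu$ shows that (c) implies (a).
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
By (c) and \eqref{eq:regular}, $\pi_*$ is a bijection from $\cM(X,\sigma)$ to $\cM(M,T)$
with inverse $\iota_*$. It is continuous on a compact set, hence a homeomorphism. So
$\cM(M,T)$ is compact, and Proposition~\ref{prop:F} gives the assertions on
$P_\mu(T,g)=F(\iota_*\mu)$.

For the flow, let $h=h_{\rm top}(\Phi^1)$. The variational principle for $\Phi^t$ and
Abramov's formula give $h=\sup_\mu h_\mu(T)/\int\tau\intd\mu$, which is positive and
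finite. Therefore
\begin{equation}\label{eq:flow}
\sup_{\mu\in\cM(M,T)}P_\mu(T,-h\tau)=0 ,
\end{equation}
and the suspension of an equilibrium state for $-h\tau$ is an MME of the flow. This
reduction holds for every finite horizon table.
\end{proof}

\section{Genericity of negligible singularities}\label{sec:generic}

In this section we prove the second part of Theorem~\ref{thm:main}. As in~\cite{Ca}, a
table is a family $f=(f_1,\dots,f_D)$ of $C^{3+\alpha}$ counterclockwise parametrizations
of the scatterers, \emph{of constant speed}, and tables are compared in the
$C^{3+\alpha}$ norm. We regard $f_j$ as a map from $\bR/\bZ$ to $\bR^2=\bC$.

\begin{proposition}\label{prop:generic}
The finite horizon tables with no grazing periodic orbit form a dense $G_\delta$ subset
of the finite horizon tables.
\end{proposition}

The idea is that a grazing periodic orbit through $s$ distinct boundary points imposes
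$s+1$ conditions, while the points have only $s$ degrees of freedom. We use the following
case of the transversal density theorem \cite[Theorem~19.1]{AR}.

\medskip
\noindent(T) \emph{Let $\cU$ be a second countable $C^1$ Banach manifold, let $R$ and
$R'$ be finite-dimensional second countable manifolds, and let $E:\cU\times R\to R'$ be a
$C^1$ submersion. If $W\subset R'$ is a submanifold of codimension larger than $\dim R$,
then the image of $E(u,\cdot)$ misses $W$ for a residual set of $u\in\cU$.}
\medskip

To keep the speed constant, we perturb the tangent angle. Fix a finite horizon table $f$.
For $u=(a_j,\psi_j)_j$ in the separable Banach space $(\bC\times C^3(\bR/\bZ,\bR))^D$, set
\[
f_j^u(r)=f_j(0)+a_j+\int_0^rf_j'(t)\,e^{i\psi_j(t)}\intd t,\qquad 0\leqslant r\leqslant1 .
\]
Let $\cU$ be the set of $u$ in a small ball around $0$ for which all the defects
$f_j^u(1)-f_j^u(0)$ vanish. For $u\in\cU$, the curves $f^u_j$ are closed and have
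constant speed and positive curvature, so they define a table. Moreover $f^u\to f$ in
$C^{3+\alpha}$ as $u\to0$, since $C^{2+\alpha}$ is a Banach algebra into which $C^3$
embeds.

Given indices $j_1,\dots,j_s$, let $R$ be the set of $r\in(\bR/\bZ)^s$ for which the
pairs $(j_l,r_l)$ are distinct. We record the marked points and their tangent lines:
\[
E(u,r)=\bigl(f^u_{j_l}(r_l),\ \arg(f^u_{j_l})'(r_l)\bigr)_{1\leqslant l\leqslant s}
\in R'=(\bC\times\bR/\pi\bZ)^s .
\]

\begin{lemma}\label{lem:submersion}
The set $\cU$ is a Banach manifold, and $E:\cU\times R\to R'$ is a $C^1$ submersion.
\end{lemma}

\begin{proof}
It suffices to show, for fixed $r$ and small $u$, that the first variations of the
defects, of the marked points and of their angles can be prescribed freely. We treat one
curve at a time. A variation $(\dot a,\dot\psi)$ changes the angle at $r_l$ by
$\dot\psi(r_l)$, and moves $f^u(r)$ by $\dot a+i\int_0^r(f^u)'\dot\psi$. First choose
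$\dot\psi$ with the required values at the $r_l$. These points cut $[0,1]$ into
intervals. On each interval $I$ the direction of $(f^u)'$ is not constant. So, by adding
to $\dot\psi$ a function supported inside $I$, we can give $\int_I(f^u)'\dot\psi$ any
value in $\bC$. Together with $\dot a$, these integrals prescribe the variations of the
marked points and of the defect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
One bound $L$ works for all tables near $f$. Indeed, longer and longer free segments for
tables tending to $f$ would converge to a line contradicting the finite horizon of $f$.
In particular, finite horizon is an open condition.

A table has a grazing periodic orbit if and only if, for some $p$, it has a path with
$\lambda_0=0$ which is $p$-periodic modulo $\bZ^2$. For fixed $p$ this is a closed
condition on the table, since the sides have bounded lengths and all the conditions pass
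to the limit. So the tables with no such orbit form a $G_\delta$ set.

For density, suppose that $f^u$ has a grazing periodic orbit. Form a periodic path
$(q_k)$ by listing, in each period, all the non-grazing collisions and a single grazing
one, $q_0$. Modulo $\bZ^2$, its vertices are $s$ distinct points $w_l=f^u_{j_l}(r_l)$,
with $w_1\equiv q_0$. Each $q_k$ is one of the $w_l$ plus an integer vector. There are
countably many possibilities for these combinatorial data and the indices $j_l$. Fix one,
and regard the $q_k$ as functions of $(w_1,\dots,w_s)\in\bC^s$.

The tangent lines are then determined by the points. At $w_1$ the tangent is parallel to
$q_1-q_{-1}$. For $l\geqslant2$, choose $k$ with $q_k\equiv w_l$. This collision is not
grazing, and the tangent at $w_l$ is orthogonal to $v_k-v_{k-1}$. These $s$ directions
are smooth functions on the open subset of $\bC^s$ where the vectors involved are
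defined and non-zero. In addition, the points satisfy
\begin{equation}\label{eq:collinear}
\det(q_0-q_{-1},\,q_1-q_{-1})=0 .
\end{equation}
Neither $q_{-1}$ nor $q_1$ is congruent to $q_0$, because the line through them is
tangent to the boundary at $q_0$ and not at $q_{\pm1}$. Hence the derivative of
\eqref{eq:collinear} with respect to $w_1$ is $\det(\,\cdot\,,q_1-q_{-1})\neq0$, and
\eqref{eq:collinear} defines a hypersurface. The graph of the $s$ directions over this
hypersurface is a submanifold $W\subset R'$ of codimension $s+1$. It depends only on the
combinatorial data, and it contains $E(u,r)$.

By Lemma~\ref{lem:submersion} and (T), each of the countably many combinatorial types
occurs only for a meagre set of $u\in\cU$. By Baire's theorem, there are arbitrarily
small $u\in\cU$ for which $f^u$ has no grazing periodic orbit.
\end{proof}

With Corollary~\ref{cor:NS}, this completes the proof of Theorem~\ref{thm:main}.

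\section{General finite horizon tables}\label{sec:general}

In this section grazing periodic orbits are allowed. The only new point is that the
measures living above them have no entropy.

\begin{proposition}\label{prop:zero}
If $m\in\cM(X,\sigma)$ and $m(X_\cS)=1$, then $h_m(\sigma,\cA)=0$.
\end{proposition}

We first deduce a complexity bound from Lemma~\ref{lem:rays}.

\begin{lemma}\label{lem:complexity}
There is $K$ such that, for every $n\geqslant1$, each $x\in M$ has a neighbourhood
meeting at most $Kn$ atoms of $\cP_0^{n-1}$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{sec:rays}, with $N=nN_0$. A point $y\neq x$ near $x$ makes
at least $n$ collisions before $\Pi_N$, and $z_0(y),\dots,z_N(y)$ are small and non-zero.
Let $k$ be the first index for which $z_k(y)$ lies in a diverging quadrant, with $k=N+1$
if there is none.

Suppose $k\leqslant N$, and let $U$ be the intersection of that quadrant with a small
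disc centred at $0$. By Lemma~\ref{lem:rays}, all trajectories issued from $U$ hit the
same sequence of scatterers between $\Pi_k$ and $\Pi_N$, always transversally. As $U$ is
connected, the $j$-th of these collisions ranges over a connected subset of $M$. Unless
it is the first or the last one, $b$ and $b\circ T^{-1}$ are constant on this subset,
which therefore lies in a single atom of $\cP$ by \eqref{eq:atoms}.

Suppose $k\geqslant1$. Then $z_{k-1}(y)$ lies in one of the two quadrants
$\{\delta\beta<0\}$. Time reversal changes $(\delta,\beta)$ into $(-\delta,\beta)$, so the
same argument applies to the collisions between $\Pi_0$ and $\Pi_{k-1}$.

Thus $k$ and the two quadrants determine the $\cP$-itinerary of $y$ up to $\Pi_N$, with
at most six exceptions. These are $y$ itself, the first and last collisions of the two
stretches, and the collision between $\Pi_{k-1}$ and $\Pi_k$, which may be absent.
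Counting $x$ too, we find at most $1+4(N+2)(\#\cP+1)^6$ itineraries.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Let $\ve>0$. By Proposition~\ref{prop:atomic}, there is a finite set $\Theta\subset M$
with $m(\pi^{-1}\Theta)>1-\ve$. If an atom of $\cA_0^{n-1}$ meets $\pi^{-1}(z)$, then the
corresponding atom of $\cP_0^{n-1}$ has $z$ in its closure. By
Lemma~\ref{lem:complexity}, at most $Kn\,\#\Theta$ atoms cover $\pi^{-1}\Theta$. Hence
\[
H_m(\cA_0^{n-1})\leqslant\log2+\log(Kn\,\#\Theta)+\ve n\log\#\cP .
\]
Divide by $n$, let $n\to\infty$, and then let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} i)--iv)]
Let $m\in\cM(X,\sigma)$ and $t=m(X_\cS)$. By \eqref{eq:regular},
\begin{equation}\label{eq:split}
m=(1-t)\,\iota_*\mu'+t\,m',
\end{equation}
where $\mu'\in\cM(M,T)$ gives no mass to $\cS$ and $m'\in\cM(X,\sigma)$ is carried by
$X_\cS$. (A term with coefficient zero is omitted.) Propositions~\ref{prop:F}
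and~\ref{prop:zero} give
\begin{equation}\label{eq:key}
F(m)\leqslant(1-t)\,P_{\mu'}(T,g)+t\min\{\Ptop(T,g),\sup g\}.
\end{equation}

i) By invariance, $\mu(\cS_0)\leqslant s_0(n,\varphi_0)$ for every $\mu\in\cM(M,T)$,
which gives one implication. Conversely, suppose that $c=\inf s_0>0$. Choose
$\varphi_n\uparrow\pi/2$ and points $y_n$ realizing $s_0(n,\varphi_n)$. An accumulation
point $m$ of the measures $\frac1n\sum_{i<n}\delta_{\sigma^i\iota(y_n)}$ is
$\sigma$-invariant, and gives mass at least $c$ to each closed set
$\pi^{-1}\{|\varphi|\geqslant\varphi_j\}$. So $m(X_\cS)\geqslant c$, and by
Corollary~\ref{cor:NS} the singularities are not negligible.

ii) Take $\nu_k\to\mu$ realizing the upper limit, and assume after extraction that
$\iota_*\nu_k\to m$. Then $\pi_*m=\mu$, so $t=\mu(\cS)$ and $\mu=(1-t)\mu'+t\mu_\cS$. By
Proposition~\ref{prop:F}, the upper limit is at most $F(m)$. It remains to substitute
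$(1-t)P_{\mu'}(T,g)=P_\mu(T,g)-tP_{\mu_\cS}(T,g)$ in \eqref{eq:key}. For $g\equiv0$ the
error term is non-positive.

iii) Let $m$ maximize $F$. By \eqref{eq:key},
$\Ptop(T,g)\leqslant(1-t)\Ptop(T,g)+t\sup g$, which forces $t=0$. Hence
$P_{\mu'}(T,g)=\Ptop(T,g)$. The hypothesis holds for $g\equiv0$, because the smooth
invariant measure has positive entropy. It holds for $g=-h\tau$, because \eqref{eq:flow}
gives $\Ptop(T,g)\geqslant0>-h\tmin\geqslant\sup g$.

iv) A limit of invariant measures $\nu_k$ equals $\pi_*m$, where $m$ is an accumulation
point of $\iota_*\nu_k$. Apply \eqref{eq:split} and Proposition~\ref{prop:atomic}.
\end{proof}

\section{Vanishing of the tail entropy}\label{sec:tail}

Let $d_n(x,y)=\max_{0\leqslant i<n}d(T^ix,T^iy)$. Write $B(x,\ve,n)$ for the open
$d_n$-ball, and $r(n,\delta,Y)$ for the least number of $d_n$-balls of radius $\delta$,
centred in $Y$, that cover $Y$. The tail entropy is
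\[
h^*(T)=\lim_{\ve\to0}\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\sup_{x\in M}
\log r\bigl(n,\delta,B(x,\ve,n)\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:general} v)]
Fix $\delta>0$. There is $N$ such that two points whose labels agree at times
$-N,\dots,N$ are at distance less than $\delta$. Otherwise, a limit would give two
distinct paths with the same scatterers, contradicting Lemma~\ref{lem:expansive}.

Let $\ve<\ve_0$. By Lemma~\ref{lem:label}, all points of $B(x,\ve,n)$ have the same
labels at times $0,\dots,n-2$. So they are $\delta$-close to each other at all times in
$[0,n)$, except at most $2N+1$. Partition $M$ into $p$ sets of diameter less than
$\delta$, and sort the points by the sets they visit at these exceptional times. This
gives $r(n,\delta,B(x,\ve,n))\leqslant p^{2N+1}$, independently of $n$ and $x$.
\end{proof}

\appendix
\section{An example where $\cM(M,T)$ is not closed}\label{sec:example}

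We construct periodic orbits which approach a grazing one while always missing the
scatterer that it grazes.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Take any finite horizon table, and add four discs of a small radius $\rho$ inside an open
disc free of scatterers. The horizon stays finite. The discs $\Delta_1,\Delta_2,\Delta_3$
are centred at the vertices $(-5\rho,0)$, $(5\rho,0)$, $(0,5\sqrt3\rho)$ of an equilateral
triangle, so none of them meets the convex hull of the other two. The disc $\Delta_4$ is
centred at $(0,-\rho)$, and touches the horizontal axis from below.

Ignore $\Delta_4$ for the moment. Minimize the perimeter among closed polygons whose
$2k+1$ vertices lie in the discs prescribed by the cyclic word $(12)^k3$. No vertex can
lie on the segment joining its two neighbours, so $v_i\neq v_{i-1}$. Minimality then puts
each vertex on the boundary of its disc, with $v_i-v_{i-1}=\lambda_in(q_i)$ and
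$\lambda_i>0$. The polygon is thus a periodic trajectory among
$\Delta_1,\Delta_2,\Delta_3$.

At a lowest vertex, the vertical component of $v_i-v_{i-1}$, and hence of $n(q_i)$, is
non-negative. So this vertex is not below the axis. If it were on the axis, $n(q_i)$ and
both adjacent sides would be horizontal. By induction all vertices would be on the axis,
which is impossible for the one on $\Delta_3$. The polygon therefore misses $\Delta_4$,
and is a periodic orbit of $T$. Let $\mu_k$ be its invariant measure.

Let $\Gamma\subset M$ be the closed set of collisions on $\Delta_1$ or $\Delta_2$ whose
outgoing ray meets the other of these two discs. Since
$\mu_k(\Gamma)\geqslant\frac{2k-1}{2k+1}$, any accumulation point $\mu$ of $(\mu_k)$ has
$\mu(\Gamma)=1$. If $\mu$ were invariant, some $T$-orbit would stay in $\Gamma$, and so
alternate between $\Delta_1$ and $\Delta_2$ with no other collision. By
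Lemma~\ref{lem:expansive}, it would be the trajectory bouncing along the axis. But that
trajectory has grazing collisions with $\Delta_4$, a contradiction.
\end{proof}

\begin{remark}
The proof of compactness in \cite[Proposition~3.1]{Ca} tests flow-invariant measures
against functions of the form $\psi(x)\chi(t)$ in suspension coordinates. Such a function
is discontinuous on the phase space of the flow unless $\psi$ vanishes on $\cS_0$,
because a trajectory close to a grazing one may miss the scatterer. The measures $\mu_k$
above do exactly this.
\end{remark}

\end{document}
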